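# A short proof of the Liaw–Treil formulas for the Clark operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liaw and Treil computed the adjoint Clark operator of a finite rank contractive perturbation of a unitary operator of arbitrary spectral type. They obtained a universal formula, valid in every transcription of the functional model, and a concrete formula in the Sz.-Nagy–Foiaş transcription. We prove both in full generality by one short argument. It uses no estimates or regularizations of singular integrals, and no computation of the characteristic function in terms of the spectral measure. The construction of the model is included.

## 1. Results

### Setting

Let $m$ be normalized Lebesgue measure on $\mathbb T$. Unless another measure is named, "a.e." and "in measure" refer to $m$. The spaces $L^2$, $H^2$ and $H^2_-=L^2\ominus H^2$ consist of $\mathbb C^d$-valued functions.

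Let $U$ be multiplication by $\xi$ on $\mathcal H=\int_{\mathbb T}^\oplus E(\xi)\,d\mu(\xi)$, where $\mu$ is any finite positive Borel measure. Let $\mathbf B:\mathbb C^d\to\mathcal H$ be an isometry, and write $(\mathbf Be)(\xi)=B(\xi)e$. We assume that $\operatorname{Ran}\mathbf B$ is *star-cyclic*: the spaces $U^n\operatorname{Ran}\mathbf B$, $n\in\mathbb Z$, have dense span.

Every $f\in\mathcal H$ is then a $\mu$-a.e. limit of functions with values in $\operatorname{Ran}B(\xi)$. Hence $B(\xi)$ maps onto $E(\xi)$ for $\mu$-a.e. $\xi$. Let $R$ be any measurable right inverse of $B$, for example $B^*(BB^*)^{-1}$.

For a $d\times d$ matrix $\Gamma$ with $\|\Gamma\|<1$, put
$$
T=U+\mathbf B(\Gamma-I)\mathbf B^*U,\qquad D=(I-\Gamma^*\Gamma)^{1/2},\qquad D_*=(I-\Gamma\Gamma^*)^{1/2}.
$$
Recall that $D\Gamma^*=\Gamma^*D_*$. The defect spaces of $T$ and $T^*$ are identified with $\mathbb C^d$ by $U^*\mathbf B$ and $\mathbf B$. In these coordinates the characteristic function of $T$ is, by definition,
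$$
\theta(z)=-\Gamma+zD_*\mathbf B^*(I-zT^*)^{-1}U^*\mathbf BD,\qquad z\in\mathbb D .
$$
We write $\theta_0$ for this function when $\Gamma=0$. On $\mathbb T$ put
$$
\Delta=(I-\theta^*\theta)^{1/2},\qquad \Pi=\begin{pmatrix}\theta\\ \Delta\end{pmatrix},\qquad \Pi_*=\begin{pmatrix}I\\0\end{pmatrix}.
$$
The Sz.-Nagy–Foiaş model $\mathcal M_\theta$ is the compression of multiplication by $z$ to
$$
\mathcal K_\theta=\bigl(H^2\oplus\overline{\Delta L^2}\bigr)\ominus\Pi H^2 .
$$

For $f\in\mathcal H$ and $z\in\mathbb D$, define the Cauchy transforms
$$
Kf(z)=\int\frac{B^*(\xi)f(\xi)}{1-z\bar\xi}\,d\mu(\xi)=\mathbf B^*(I-zU^*)^{-1}f,
\qquad
F(z)=\int\frac{B^*(\xi)B(\xi)}{1-z\bar\xi}\,d\mu(\xi).
$$
The same symbols denote their nontangential boundary values, whose existence will follow from the proof. In [LT], $K$ is written $T_+^{B^*\mu}$.

Finally, given a unitary operator $\Phi$ from a space of vector functions on $\mathbb T$ onto $\mathcal H$, define matrix functions $C_*,C,C_1$ by
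$$
C_*e=\Phi^*\mathbf Be,\qquad Ce=\Phi^*U^*\mathbf Be\quad(e\in\mathbb C^d),\qquad C_1=C_*-zC .
$$

### The theorems

**Theorem A (Sz.-Nagy–Foiaş transcription).** *There is a unique unitary $\Phi:\mathcal K_\theta\to\mathcal H$, the Clark operator, such that $\Phi^*T=\mathcal M_\theta\Phi^*$ and*
$$
C_*=(\Pi_*+\Pi\Gamma^*)D_*^{-1},\qquad zC=(\Pi+\Pi_*\Gamma)D^{-1}.\tag{1}
$$
*For every $f\in\mathcal H$,*
$$
\Phi^*f=\begin{pmatrix}0\\ \widetilde\Psi\end{pmatrix}Rf+
\begin{pmatrix}(I+\theta\Gamma^*)D_*^{-1}F^{-1}\\ \Delta D^{-1}(\Gamma^*-I)\end{pmatrix}Kf\quad\text{a.e.},\tag{2}
$$
*where*
$$
\widetilde\Psi=\Delta D^{-1}\bigl(\Gamma^*+(I-\Gamma^*)F\bigr)=\Delta D^{-1}(I-\Gamma^*\theta_0)F .\tag{3}
$$
*In (2), $Rf$ may be replaced by any Borel function $g:\mathbb T\to\mathbb C^d$ with $Bg=f$ $\mu$-a.e. In particular, neither the choice of $R$ nor the values on $\mu$-null sets matter.*

**Theorem B (any transcription).** *Let $W$ be a matrix weight on $\mathbb T$, let $\mathcal K$ be a closed subspace of $L^2(W)$, and let $\mathcal M$ be the compression of multiplication by $z$ to $\mathcal K$. Let $\Phi:\mathcal K\to\mathcal H$ be any unitary with $\Phi^*T=\mathcal M\Phi^*$. Then for every Borel $g:\mathbb T\to\mathbb C^d$ with $Bg\in\mathcal H$,*
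$$
\Phi^*(Bg)=C_1K(Bg)+(C_*-C_1F)g.\tag{4}
$$
*In particular, for $b\in\operatorname{Ran}\mathbf B$ and scalar Lipschitz $h$ (for example $h\in C^1(\mathbb T)$),*
$$
\Phi^*(hb)(z)=h(z)C_*(z)\mathbf B^*b+C_1(z)\int\frac{h(\xi)-h(z)}{1-z\bar\xi}\,B^*(\xi)b(\xi)\,d\mu(\xi).\tag{5}
$$

As usual, equality in $L^2(W)$ means equality a.e. after multiplication by $W^{1/2}$.

### Previous work

Clark [C] treated $d=1$ with $\theta$ inner, and Sarason [Sa] treated the case where $\theta$ is an extreme point. Ball and Lubin [BL] studied perturbations of vector-valued model operators and represented the unitary ones on $L^2$ of an operator-valued measure. For inner $\theta$ and $\Gamma=0$, formula (2) is due to Kapustin and Poltoratski [KP].

The general results are due to Liaw and Treil, in [LT1] for $d=1$ and in [LT] for all finite $d$. In the arXiv numbering of [LT], formula (2) is Theorems 8.1 and 8.7, the normalization (1) is that of Lemma 3.3, and (5) is Theorem 2.4. Formula (4) is an explicit form of the interior case of Proposition 8.4.

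The upper component of (2) is a normalized Cauchy transform. A short reproducing kernel argument identifies its range with a de Branges–Rovnyak space; see [LMT, Lemma 8.4]. That argument does not give the lower component. I know of no earlier proof of the full formula (2) other than the one in [LT].

### What is new

The contribution of this paper is the proof. The proof in [LT] has the following stages:

1. Prove (5) by inductions on positive and negative powers of $\xi$, followed by $C^1$ approximation.
2. Obtain (1) from a functional calculus for the defect operators of the model.
3. Compute $\theta$ by the Woodbury formula, and derive linear fractional relations between $\theta$ and $\theta_0$ and relations between their defect functions.
4. Prove uniform weighted $L^2$ bounds for regularized Cauchy transforms, and identify their weak operator limits.
5. Show that the remainder is a multiplication operator, compute it, and check that it does not depend on $R$.

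We start from the same commutation relation, (8) below, and observe that its upper row can be solved pointwise inside the disc. This gives the upper row of (2) at once. It also shows that $K$ is continuous from $\mathcal H$ to convergence in measure, and this weak continuity is enough to determine the whole operator.

Stages 3 and 4 disappear. Stages 1 and 5 merge into one limiting argument, and stage 2 becomes two linear equations read off from the dilation.

No result of [LT] is used, and the model theorem is not assumed. From function theory, Theorems A and B need only that $H^2$ functions have boundary values and that a nonzero $H^\infty$ function is nonzero a.e. on $\mathbb T$.

## 2. Existence of the Clark operator

This section is the classical construction of the model from the Schäffer dilation (see [SF, Chapters I and VI] and [NV]), arranged so that (1) can be read off.

Let $\mathcal N=\mathcal H\oplus\ell^2(\mathbb Z;\mathbb C^d)$, with coordinate embeddings $\iota_n:\mathbb C^d\to\mathcal N$. Define $V$ on $\mathcal N$ by
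$$
\begin{aligned}
Vf&=T^*f+\iota_{-1}D_*\mathbf B^*f\quad(f\in\mathcal H),\\
V\iota_0&=U^*\mathbf BD-\iota_{-1}\Gamma,\qquad V\iota_n=\iota_{n-1}\quad(n\ne0).
\end{aligned}\tag{6}
$$
We have $T^*=U^*$ on $\ker\mathbf B^*$ and $T^*\mathbf B=U^*\mathbf B\Gamma^*$. So $V$ first applies the unitary matrix
$$
J=\begin{pmatrix}\Gamma^*&D\\ D_*&-\Gamma\end{pmatrix}
$$
in $\operatorname{Ran}\mathbf B\oplus\operatorname{Ran}\iota_0$, fixing the orthogonal complement, and then applies $U^*\oplus(\text{backward shift})$. Thus $V$ is unitary.

Put $p_n=V^{-n}\iota_0$ and $q_n=V^{-n-1}\iota_{-1}$ for $n\in\mathbb Z$. Then $p_n=\iota_n$ for $n\ge0$ and $q_n=\iota_n$ for $n<0$. Since $V$ is unitary, $p_j^*p_k=q_j^*q_k=\delta_{jk}I$ for all $j,k$. With $n=j-k$, (6) gives
$$
q_j^*p_k=\iota_{-1}^*V^{n+1}\iota_0=
\begin{cases}0,&n<0,\\ -\Gamma,&n=0,\\ D_*\mathbf B^*(T^*)^{n-1}U^*\mathbf BD,&n>0.\end{cases}
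$$
This is the $n$th coefficient of $\theta$. In particular the Laurent matrix of $\theta$ is a contraction, which is the familiar bound $\|\theta\|_\infty\le1$. Since $\Pi^*\Pi=\Pi_*^*\Pi_*=I$ and $\Pi_*^*\Pi=\theta$, the assignment
$$
Z:\quad p_ne\mapsto z^n\Pi e,\qquad q_ne\mapsto z^n\Pi_*e\qquad(n\in\mathbb Z,\ e\in\mathbb C^d)
$$
preserves inner products.

Let $\mathcal L$ be the orthogonal complement of all the vectors $p_ne$ and $q_ne$. Then $V\mathcal L=\mathcal L\subset\mathcal H$. By (6), this forces $\mathbf B^*=0$ on $\mathcal L$, and hence $V=U^*$ on $\mathcal L$. So $U^n\mathcal L=\mathcal L\perp\operatorname{Ran}\mathbf B$ for all $n\in\mathbb Z$, and star-cyclicity gives $\mathcal L=0$.

Therefore $Z$ extends to a unitary operator from $\mathcal N$ onto $L^2\oplus\overline{\Delta L^2}$, and $Z=zZV$. It maps $\mathcal H^\perp$ onto $\Pi_*H^2_-\oplus\Pi H^2$, so it maps $\mathcal H$ onto $\mathcal K_\theta$.

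Put $\Phi^*=Z|_{\mathcal H}$. Since $T$ is the compression of $V^*$ to $\mathcal H$, we have $\Phi^*T=\mathcal M_\theta\Phi^*$. Applying $Z=zZV$ to $\iota_0e$ and to $\mathbf Be$ gives
$$
\Pi=zCD-\Pi_*\Gamma,\qquad C_*=zC\Gamma^*+\Pi_*D_* .\tag{7}
$$
Solving these equations, with $D^{-1}\Gamma^*=\Gamma^*D_*^{-1}$ and $\Gamma\Gamma^*+D_*^2=I$, gives (1).

## 3. Proof of Theorems A and B

Multiplication by $W^{1/2}$ embeds $L^2(W)$ isometrically in an unweighted space and commutes with multiplication by $z$. So in Theorem B we may assume $W=I$.

### Step 1. The commutation relation

Every $\Phi$ as in Theorem B satisfies
$$
\Phi^*f-z\,\Phi^*U^*f=C_1\mathbf B^*f,\qquad f\in\mathcal H.\tag{8}
$$
For $f\in\operatorname{Ran}\mathbf B$ this is the definition of $C_1$. If $\mathbf B^*f=0$, then $TU^*f=f$, so $\Phi^*f$ is the orthogonal projection of $z\Phi^*U^*f$ onto $\mathcal K$. Both vectors have norm $\|f\|$, so they are equal. This proves (8).

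### Step 2. Solving the upper row inside the disc

In this step $\Phi$ is the operator of Section 2. Let $Xf\in H^2$ be the upper component of $\Phi^*f$. By (1), the upper blocks of $C_*$ and $C_1$ are the bounded analytic functions
$$
G_*=(I+\theta\Gamma^*)D_*^{-1},\qquad G=G_*-(\theta+\Gamma)D^{-1}.
$$
The upper row of (8) is an identity between $H^2$ functions, so it holds at every $\lambda\in\mathbb D$:
$$
\bigl[X(I-\lambda U^*)f\bigr](\lambda)=G(\lambda)\mathbf B^*f .
$$
For fixed $\lambda$, replace $f$ by $(I-\lambda U^*)^{-1}f$. This gives the first identity below, and its case $f=\mathbf Be$ gives the second:
$$
Xf=G\,Kf,\qquad G_*=GF\qquad\text{in }\mathbb D.\tag{9}
$$

Since $\|\theta\Gamma^*\|\le\|\Gamma\|<1$, the matrix $G_*$ is invertible in $\mathbb D$ and a.e. on $\mathbb T$. By (9), $\det G$ is an $H^\infty$ function without zeros in $\mathbb D$, so $G$ is invertible a.e. on $\mathbb T$. Hence $Kf=G^{-1}Xf$ and $F=G^{-1}G_*$ have nontangential limits a.e., and $F$ is invertible a.e.

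The operator $X:\mathcal H\to H^2$ is bounded, and $G^{-1}$ is a fixed function that is finite a.e. Therefore
$$
f_n\to f\ \text{in }\mathcal H\quad\Longrightarrow\quad Kf_n\to Kf\ \text{in measure}.\tag{10}
$$

### Step 3. Proof of Theorem B

Let $\Phi$ be as in Theorem B. As in [LT, Proposition 8.4], consider the remainder
$$
Sf=\Phi^*f-C_1Kf .
$$
We regard $Sf$ only as a measurable function on $\mathbb T$.

The definition of $K$ gives $Kf-zKU^*f=\mathbf B^*f$. Comparing with (8), we get $Sf=zSU^*f$, and hence $SU^n=z^nS$ for all $n\in\mathbb Z$. Also $S\mathbf Be=(C_*-C_1F)e$. Thus
$$
S(Bg)=(C_*-C_1F)g\quad\text{a.e.}\tag{11}
$$
for every $\mathbb C^d$-valued trigonometric polynomial $g$.

By (10), identity (11) passes from $g_n$ to $g$ whenever $Bg_n\to Bg$ in $\mathcal H$ and $g_n\to g$ in measure, because both sides then converge in measure. Trigonometric polynomials are dense in $L^2(\nu;\mathbb C^d)$ for the finite measure $d\nu=dm+\|B\|^2d\mu$. So (11) holds for every bounded Borel $g$. The truncations $g_n=g\mathbf 1_{\{|g|\le n\}}$ then give it for every Borel $g$ with $Bg\in\mathcal H$. This proves (4).

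For (5), write $b=\mathbf Be$ and take $g=he$. Then (4) reads
$$
\Phi^*(hb)=hC_*e+C_1\bigl[K(hb)-hFe\bigr].
$$
For a.e. $z\in\mathbb T$ the bracket equals
$$
\lim_{r\uparrow1}\int\frac{h(\xi)-h(z)}{1-rz\bar\xi}\,B^*(\xi)b(\xi)\,d\mu(\xi).
$$
We may discard the countably many atoms of $\mu$ as values of $z$. Since $|\xi-z|\le2|1-rz\bar\xi|$, dominated convergence gives (5). ∎

### Step 4. Proof of Theorem A

Existence was proved in Section 2. Uniqueness follows from (4), since every $f\in\mathcal H$ equals $B(Rf)$. By (1), (9) and $\Gamma^*D_*^{-1}=D^{-1}\Gamma^*$,
$$
C_*=\begin{pmatrix}G_*\\ \Delta D^{-1}\Gamma^*\end{pmatrix},\qquad
C_1=\begin{pmatrix}G_*F^{-1}\\ \Delta D^{-1}(\Gamma^*-I)\end{pmatrix}.
$$
Hence
$$
C_*-C_1F=\begin{pmatrix}0\\ \Delta D^{-1}\bigl(\Gamma^*+(I-\Gamma^*)F\bigr)\end{pmatrix}.
$$
So (4), applied to any Borel $g$ with $Bg=f$, is exactly (2).

Finally, $F$ does not depend on $\Gamma$, and for $\Gamma=0$ the identity $G_*=GF$ reads $I=(I-\theta_0)F$. Thus $\theta_0F=F-I$, which gives the second equality in (3). ∎

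## 4. The direct Clark operator

Theorems A and B are now proved. For completeness we also derive the description of $\Phi$ itself [LT, Theorem 9.2]. Write $d\mu=w\,dm+d\mu_s$ and $\mathcal C\tau(z)=\int(1-z\bar\xi)^{-1}d\tau(\xi)$. As in [LT], two classical results enter here.

* **Fatou's theorem.** The Poisson integral of a finite complex measure tends nontangentially a.e. to the density of its absolutely continuous part.
* **Poltoratski's theorem** [P]. If $\varphi\in L^1(\mu)$, then $\mathcal C(\varphi\mu)/\mathcal C\mu$ tends nontangentially to $\varphi$ at $\mu_s$-a.e. point.

**Corollary.** *We have $\widetilde\Psi^*\widetilde\Psi=wB^*B$ a.e. Let $u=(u_1,u_2)\in\mathcal K_\theta$, and put $f=\Phi u$ and $v=FD_*(I+\theta\Gamma^*)^{-1}u_1$. Then*
$$
wf=R^*\widetilde\Psi^*\bigl(u_2+\Delta D^{-1}(I-\Gamma^*)v\bigr)\quad\text{a.e. on }\{w>0\},
$$
*and, with a nontangential limit,*
$$
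f(\xi)=R(\xi)^*\lim_{z\to\xi}\frac{v(z)}{\mathcal C\mu(z)}\quad\text{for }\mu_s\text{-a.e. }\xi .
$$

*Proof.* Put $F_1=F-I$ and $Q=D^{-1}(F-\Gamma^*F_1)$, so that $\widetilde\Psi=\Delta Q$ on $\mathbb T$. By (9), $GF_1=(\theta+\Gamma)D^{-1}$, which is the upper block of $zC$. The upper row of the second equation in (7) therefore says that $G(F-F_1\Gamma^*)=D_*$. Since $F$ and $F_1$ commute,
$$
(\theta+\Gamma)Q=GF_1(F-\Gamma^*F_1)=G(F-F_1\Gamma^*)F_1=D_*F_1 .
$$
Together with the definition of $Q$, this says that
$$
J\begin{pmatrix}F_1\\ Q\end{pmatrix}=\begin{pmatrix}F\\ \theta Q\end{pmatrix}\qquad\text{in }\mathbb D.
$$
Since $J$ is unitary and $\int B^*B\,d\mu=I$,
$$
Q^*(I-\theta^*\theta)Q=F^*F-F_1^*F_1=F+F^*-I=\int\frac{1-|z|^2}{|\xi-z|^2}\,B^*B\,d\mu .
$$
Fatou's theorem gives $\widetilde\Psi^*\widetilde\Psi=wB^*B$.

By (9), $v=Kf$. The lower row of (2) is therefore $\widetilde\Psi Rf=u_2+\Delta D^{-1}(I-\Gamma^*)v$. Multiplying by $R^*\widetilde\Psi^*$ and using $BR=I$ gives the first formula.

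By Poltoratski's theorem, applied to the entries of $B^*f\in L^1(\mu;\mathbb C^d)$, the limit in the second formula equals $B^*f$ $\mu_s$-a.e. Since $R^*B^*=I$, the second formula follows. ∎

The corollary gives $\|\widetilde\Psi Rf\|_{L^2}\le\|f\|$, so (2) yields $\|C_1Kf\|_{L^2}\le2\|f\|$. This weighted estimate for the Cauchy transform is an ingredient of the proof in [LT, Section 7]. Here it is a consequence of the formula.
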